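# Sharp differentiability theorems for reaction–diffusion systems with scalar and vector hysteresis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Münch proved that the solution operator $G$ of $\dot y+Ay=f(y,\mathcal W[Sy])+u$ is Hadamard directionally differentiable when $\mathcal W$ is a scalar stop. We allow vector stops on convex bodies with curved faces and corners. If the body has no obtuse dihedral angle, then $G$ is Bouligand differentiable everywhere and strictly Fréchet differentiable on a residual set, in the maximal regularity norms. For smooth or semismooth $f$, the operator $G$ is Newton differentiable, and it is strictly Fréchet differentiable outside countably many Lipschitz hypersurfaces in every separable control space. Both the angle condition and the codimension are sharp. The main tool is a new differentiability and semismoothness theorem for the vector stop. We also remove the norm gap in a theorem of Brokate, Fellner and Lang-Batsching on spatially distributed hysteresis.

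## 1. Introduction

### 1.1 Previous results

Münch [1, Theorems 3.1 and 4.7] studied
$$\dot y+Ay=f(y,\mathcal W[Sy])+u,\qquad y(0)=0,\tag{1}$$
with a scalar stop $\mathcal W$. He proved that $G:u\mapsto y$ is locally Lipschitz and Hadamard directionally differentiable, and treated the associated control problem in [2]. The strongest related results known to us are the following.

* The scalar stop is directionally differentiable (Brokate and Krejčí [3]). It is Bouligand and Newton differentiable from $W^{1,p}$ to $L^r$ for $p>1$ and $r<\infty$ (Brokate [4]).
* Brokate, Fellner and Lang-Batsching [5] treated the heat equation with a scalar hysteresis operator at each point of $\Omega$. The solution operator is defined on $L^2(\Omega\times(0,T))$, but they obtain Bouligand and Newton differentiability only on $L^{2+\varepsilon}(0,T;L^\infty(\Omega))$.
* Brokate and Christof [6] proved that the vector stop on a convex *polyhedron* is directionally differentiable if and only if the polyhedron is non-obtuse. Related results for Skorokhod maps on polyhedra are in [7, 8].
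* For smooth curved boundaries, Burdzy [9] and Andres [10] differentiated the stochastic flows of reflected diffusions. These results do not concern every input path.

### 1.2 Setting

Fix $T>0$ and $1<q<\infty$.

**(A1)** $X$ is a separable reflexive Banach space, and $-A$ generates a $C_0$-semigroup on $X$ with maximal $L^q$-regularity. Thus $K\varphi(t)=\int_0^te^{-(t-s)A}\varphi(s)\,ds$ is an isomorphism from $\mathcal U=L^q(0,T;X)$ onto
$$Y=\{y\in W^{1,q}(0,T;X)\cap L^q(0,T;\operatorname{dom}A):y(0)=0\}.$$
Further, $E\hookrightarrow X$ is a Banach space such that $Y$ embeds compactly in $C([0,T];E)$.

**(A2)** $S:X\to\mathbb R^N$ is bounded and linear. The set $Z=\{x\in\mathbb R^N:g_i(x)\le0,\ 1\le i\le m\}$ is compact and convex, with $g_i\in C^2(\mathbb R^N)$, and $z_0\in Z$. For each $x\in Z$, the gradients $\nabla g_i(x)$ with $i\in I(x):=\{i:g_i(x)=0\}$ are linearly independent.

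**(A3)** $f:E\times\mathbb R^N\to X$ is locally Lipschitz and directionally differentiable, and $\|f(y,z)\|_X\le C(1+\|y\|_E)$ for $z\in Z$.

For $v\in W^{1,1}:=W^{1,1}(0,T;\mathbb R^N)$, the *stop* $z=\mathcal W[v]$ is the unique absolutely continuous solution of
$$z(t)\in Z,\qquad \dot v-\dot z\in\mathcal N_Z(z)\ \text{a.e.},\qquad z(0)=z_0,$$
where $\mathcal N_Z$ is the outer normal cone. It is classical [11] that this solution exists and that
$$|\dot z|\le|\dot v|\ \text{a.e.},\qquad |\mathcal W[v_1](t)-\mathcal W[v_2](t)|\le\int_0^t|\dot v_1-\dot v_2|\,ds.\tag{2}$$

We call $Z$ **non-obtuse** if $\nabla g_i(x)\cdot\nabla g_j(x)\le0$ for all $x\in Z$ and all distinct $i,j\in I(x)$. Examples are all convex bodies with $C^2$ boundary, such as the ball of von Mises plasticity, as well as half-balls, non-obtuse polytopes, and products of such sets.

The setting of [1, Theorem 4.7] is the special case
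$$X=\mathbb W^{-1,p}_{\Gamma_D}(\Omega),\qquad E=X^\alpha,\qquad q>\tfrac1{1-\alpha},\qquad N=1,\qquad Z\text{ an interval}.$$
Condition (A1) is verified for it in [1, Section 2.2].

Let $\Phi$ be a locally Lipschitz, directionally differentiable map between Banach spaces. It is then automatically Hadamard directionally differentiable. We use the following terms.

* $\Phi$ is *Bouligand differentiable* at $x$ if $\Phi(x+h)-\Phi(x)-\Phi'(x;h)=o(\|h\|)$.
* $\Phi$ is *strictly Fréchet differentiable* at $x$ if, for some bounded linear $L$, we have $\Phi(x'')-\Phi(x')-L(x''-x')=o(\|x''-x'\|)$ as $x',x''\to x$.
* $\Phi$ is *directionally semismooth* if $\Phi'(x+\varepsilon_nh_n;h)\to\Phi'(x;h)$ for all $x$, whenever $\varepsilon_n\downarrow0$ and $h_n\to h$.

The last notion is modelled on Mifflin's [12]. It holds for $C^1$ maps and for $y\mapsto\max(y,0)$ on $L^r$, $r<\infty$, and it is preserved under composition.

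A *Lipschitz hypersurface* in a Banach space $U$ is a set $\{b+\psi(b)h:b\in U_0\}$, where $U=U_0\oplus\mathbb Rh$, the subspace $U_0$ is closed, and $\psi:U_0\to\mathbb R$ is Lipschitz.

### 1.3 Results

**Theorem 1.** *Assume (A1)–(A3). For each $u\in\mathcal U$, problem (1) has a unique solution $G(u)\in Y$, and $\|G(u)\|_Y\le C(1+\|u\|_{\mathcal U})$. The map $G:\mathcal U\to Y$ is bijective, and $G$ and $G^{-1}$ are Lipschitz on bounded sets. If $Z$ is non-obtuse, the following hold.*

*(a) $G$ is Bouligand differentiable at every $u$. With $y=G(u)$, the derivative $\zeta=G'(u;h)$ is the unique solution in $Y$ of*
$$\dot\zeta+A\zeta=f'\big((y,\mathcal W[Sy]);(\zeta,\mathcal W'[Sy;S\zeta])\big)+h.$$

*(b) Let $U$ be any separable Banach space, $B:U\to\mathcal U$ bounded and linear, and $u_0\in\mathcal U$. Then $a\mapsto G(u_0+Ba)$ is strictly Fréchet differentiable outside a meagre set. If $f$ is directionally semismooth, the exceptional set is covered by countably many Lipschitz hypersurfaces of $U$.*

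*(c) Let $f$ be directionally semismooth. Let $\partial G(u)$ consist of the weak operator limits of sequences $G'(u_k)$, where $u_k\to u$ are points of Fréchet differentiability. Then $\partial G$ is nonempty-valued and locally bounded, and it is a Newton derivative of $G$:*
$$\sup_{L\in\partial G(u+h)}\|G(u+h)-G(u)-Lh\|_Y=o(\|h\|_{\mathcal U})\qquad\text{for every }u.$$

Part (b) needs no range or controllability assumption on $B$, so it covers the distributed and the boundary controls of [1, 2]. For directionally semismooth $f$ and $U=\mathbb R^n$, the exceptional set has Hausdorff dimension at most $n-1$. For $n=1$ it is countable.

**Theorem 2 (sharpness).** *Assume (A1)–(A3). Suppose that $S$ is onto and that $\|f(y,z)-f(y,z')\|_X\ge c|z-z'|$ for some $c>0$ and all $y,z,z'$.*

*(a) If $Z$ is not non-obtuse, then $G:\mathcal U\to Y$ fails to be directionally differentiable at some point.*

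*(b) Let $Z=[z_-,z_+]$, $z_-<z_0<z_+$ and $f\in C^1$. Then some open ball in $\mathcal U$ is disconnected by a relatively closed set on which $G$ is nowhere Gâteaux differentiable.*

The hypothesis on $f$ holds, for example, if $f(y,z)=f_0(y)+\sum_kz_ke_k$ with linearly independent $e_k\in X$.

Theorem 1 rests on the next result. Write $\|e\|_t=\sup_{s\le t}|e(s)|$.

**Theorem 3 (the vector stop).** *Let $Z$ be as in (A2) and non-obtuse.*

*(a) Every point of $W^{1,1}$ has a neighbourhood on which $\|\mathcal W[v_1]-\mathcal W[v_2]\|_t\le C\|v_1-v_2\|_t$ for all $t$.*

*(b) For $v\in W^{1,1}$ and $h\in C([0,T];\mathbb R^N)$, let $\mathcal W'[v;h]$ be the bounded Borel function defined in (7) below. Suppose that $\varepsilon_n\downarrow0$, $v_n\to v$ in $W^{1,1}$, and $(v_n-v)/\varepsilon_n\to h$ uniformly. Then for every $t\in[0,T]$,*
$$\frac{\mathcal W[v_n](t)-\mathcal W[v](t)}{\varepsilon_n}\to\mathcal W'[v;h](t)\qquad\text{and}\qquad\mathcal W'[v_n;h](t)\to\mathcal W'[v;h](t).$$

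Finally, consider the equation of [5]. Let $\Omega$ be a bounded Lipschitz domain and $V$ a closed subspace with $H_0^1(\Omega)\subset V\subset H^1(\Omega)$. Let $A=-\Delta$ be the self-adjoint operator in $L^2(\Omega)$ given by the Dirichlet form on $V$.

**Theorem 4 (no norm gap).** *Let $\mathcal H$ be the scalar stop $\mathcal W$ or the play $\mathrm{Id}-\mathcal W$, and let $y_0\in V$. The solution operator of*
$$\partial_ty+Ay=\mathcal H[y(x,\cdot)](t)+u,\qquad y(0)=y_0,$$
*is Bouligand and Newton differentiable from $L^2(\Omega\times(0,T))$ to $H^1(0,T;L^2(\Omega))\cap L^2(0,T;\operatorname{dom}A)$, hence also to $C([0,T];V)$. It is strictly Fréchet differentiable outside countably many Lipschitz hypersurfaces, in the sense of Theorem 1(b).*

### 1.4 What is new

Under exactly the hypotheses of [1], Theorem 1 upgrades Hadamard differentiability to Bouligand differentiability everywhere and strict Fréchet differentiability generically. To our knowledge, the codimension-one bound is new even for scalar hysteresis. Theorem 3 and the example in Section 5 carry the criterion of [6] from polyhedra to curved bodies. The semismoothness assertion of Theorem 3 appears to be new for polytopes as well. Theorem 4 strengthens [5] for the play and the stop.

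We work with compact $Z$ and absolutely continuous inputs. The paper [6] also allows unbounded polyhedra and continuous BV inputs, and [5] treats an axiomatic class of scalar operators.

Our proof of Theorem 3 builds on the least-element property of Harrison–Reiman reflection maps (see [13, 7]) and on the use of convexity in [3, 14]. The new ingredients are a change of defining functions that gives curved bodies the same order structure, and an envelope formula for the derivative of the multipliers. The covering argument in Section 3 follows the pattern of Zajíček's for monotone operators [15]. In finite dimensions, semismooth maps are known to be strictly differentiable almost everywhere; see [16].

## 2. The vector stop: proof of Theorem 3

In this section $Z$ is non-obtuse. Inequalities and monotonicity for vectors are understood componentwise. By linear independence, $Z$ has nonempty interior, and $\mathcal N_Z(x)$ is the cone generated by the $\nabla g_i(x)$, $i\in I(x)$.

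### 2.1 Choice of defining functions

**Lemma 5.** *The functions in (A2) can be chosen so that $\nabla g_i\cdot\nabla g_j\le0$ on all of $Z$ whenever $i\ne j$.*

*Proof.* Put $w_i=-g_i$. We first claim that, for $i\neq j$,
$$\nabla g_i\cdot\nabla g_j\le C_0(w_i+w_j)\quad\text{on }Z.$$
By compactness it suffices to prove this near each $x\in Z$, and only the case $i,j\in I(x)$ needs an argument. The $g_k$ with $k\in I(x)$ are part of a $C^2$ coordinate system near $x$. Setting the coordinates $g_i$ and $g_j$ to zero moves a nearby point of $Z$ by at most $C(w_i+w_j)$, to a point of $Z$ where $\nabla g_i\cdot\nabla g_j\le0$. This product is locally Lipschitz, so the claim follows.

Let $x_0\in\operatorname{int}Z$ and $\omega(x)=\frac12|x-x_0|^2$. On $Z\cap\{w_i=0\}$, the vector $\nabla g_i$ is a nonzero outer normal, so $\nabla g_i\cdot\nabla\omega>0$. Hence there are $c,\eta>0$ such that $\nabla g_i\cdot\nabla\omega\ge c$ on $Z\cap\{w_i\le\eta\}$ for all $i$.

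Put $\kappa=(C_0+1)/c$ and $\tilde g_i=e^{\kappa\omega}g_i$. Then $\nabla\tilde g_i=e^{\kappa\omega}(\nabla g_i-\kappa w_i\nabla\omega)$. On $Z\cap\{w_i,w_j\le\eta\}$ we get
$$e^{-2\kappa\omega}\,\nabla\tilde g_i\cdot\nabla\tilde g_j\le-(w_i+w_j)+\kappa^2|\nabla\omega|^2w_iw_j.$$
After decreasing $\eta$, the right side is nonpositive there.

Choose a nondecreasing $\chi\in C^2(\mathbb R)$ that is constant on $(-\infty,-\eta]$ and satisfies $\chi(s)=s$ for $s\ge-\eta/2$. The functions $\chi\circ\tilde g_i$ define $Z$ and satisfy (A2). Their gradients are nonnegative multiples of $\nabla\tilde g_i$ and vanish where $w_i\ge\eta$. So they have the required property. ∎

Fix such functions $g=(g_1,\dots,g_m)$. To each $v\in W^{1,1}$ we attach
$$z=\mathcal W[v],\quad w=-g(z)\ge0,\quad J=Dg(z)\in\mathbb R^{m\times N},\quad M=JJ^\top,\quad\Gamma_i=\{t:w_i(t)=0\}.$$
By Lemma 5, all off-diagonal entries of $M(t)$ are nonpositive. There is a unique measurable $\mu\ge0$, with $\mu_i=0$ off $\Gamma_i$, such that
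$$\dot z=\dot v-J^\top\mu.$$
Linear independence, compactness of $Z$ and (2) give
$$|\mu|+|\dot J|\le C|\dot v|\quad\text{a.e.}\tag{3}$$
Put $\lambda(t)=\int_0^t\mu\,ds$. Each $\lambda_i$ is nondecreasing, and it is constant on every interval disjoint from $\Gamma_i$. Objects attached to $\tilde v$, $\bar v$ or $v_n$ carry the same decoration.

### 2.2 A barrier and a maximum principle

**Lemma 6.** *Let $\bar v\in W^{1,1}$. There are a bounded neighbourhood $\mathcal V$ of $\bar v$ and a continuous nondecreasing $p:[0,T]\to(0,\infty)^m$ such that*
$$(Mp)_i\ge1\ \text{ on }\tilde\Gamma_i\qquad\text{for all $i$ and all }v,\tilde v\in\mathcal V.$$

*Proof.* Fix $t_0$ and let $I=I(\bar z(t_0))$. The principal submatrix $M_I$ of $\bar M(t_0)$ is positive definite with nonpositive off-diagonal entries. The vector $a=M_I^{-1}(1,\dots,1)^\top$ is nonnegative: writing $a=a^+-a^-$, we have
$$0\le a^-\cdot M_Ia\le-a^-\cdot M_Ia^-,$$
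so $a^-=0$. Extend $a$ by zero to $\mathbb R^m$ and add a small positive constant to each entry. Then $(\bar M(t)a)_i>0$ for $t$ near $t_0$ and all $i\in I(\bar z(t))\subset I$.

A partition of unity now gives a continuous $\pi:[0,T]\to(0,\infty)^m$ with $(\bar M\pi)_i>0$ on $\bar\Gamma_i$. The functions
$$p_\kappa(t)=\pi(0)+\int_0^t\kappa e^{\kappa s}\pi(s)\,ds$$
are positive and nondecreasing, and $e^{-\kappa t}p_\kappa(t)\to\pi(t)$ uniformly as $\kappa\to\infty$. So for large $\kappa$, a multiple $p$ of $p_\kappa$ satisfies $(\bar Mp)_i\ge3$ on the compact set $\bar\Gamma_i$, for every $i$. Then $(\bar Mp)_i\ge2$ on $\{\bar w_i\le\eta\}$ for some $\eta>0$.

By (2), if $v$ and $\tilde v$ are close enough to $\bar v$, then $\tilde\Gamma_i\subset\{\bar w_i\le\eta\}$ and $|(M-\bar M)p|\le1$. ∎

Fix $\mathcal V$ and $p$. Constants below are uniform over $\mathcal V$.

**Lemma 7.** *Let $v,\tilde v\in\mathcal V$, $\tau\in[0,T]$ and $\gamma\ge0$. Let $d\in C([0,T];\mathbb R^m)$ satisfy $d(0)\le0$. Suppose that each $d_i$ is nonincreasing on every interval disjoint from $\tilde\Gamma_i$, and that $(Md)_i\le\gamma$ on $\tilde\Gamma_i\cap[0,\tau]$. Then $d\le\gamma p$ on $[0,\tau]$.*

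*Proof.* Suppose $c:=\max_{i,\,t\le\tau}d_i(t)/p_i(t)>\gamma$. Let $s$ be the first time at which the maximum is attained, say by the index $i$. Then $s>0$, and $d_i-cp_i$ is negative on $[0,s)$ and zero at $s$. This function is nonincreasing on intervals disjoint from the closed set $\tilde\Gamma_i$, so $s\in\tilde\Gamma_i$.

The vector $(d-cp)(s)$ is nonpositive and its $i$-th entry is zero. The signs of the off-diagonal entries of $M$ give $(M(d-cp))_i(s)\ge0$. Hence $\gamma\ge(Md)_i(s)\ge c\,(Mp)_i(s)\ge c$, a contradiction. ∎

### 2.3 The formula for the derivative

For $e\in C([0,T];\mathbb R^m)$, let $\mathcal L_v(e)$ be the set of all $\ell\in C([0,T];\mathbb R^m)$ such that

* $\ell(0)\ge0$;
* $\ell+c\lambda$ is nondecreasing for some $c\ge0$;
* $(e+M\ell)_i\ge0$ on $\Gamma_i$, for every $i$.

Define the lower envelope
$$D_v(e)_i(t)=\inf\{\ell_i(t):\ell\in\mathcal L_v(e)\}.\tag{4}$$

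Let $v\in\mathcal V$. The function $t\mapsto\|e\|_t\,p(t)$ belongs to $\mathcal L_v(e)$. For any $\ell\in\mathcal L_v(e)$, Lemma 7 with $d=-\ell$ and $\tilde v=v$ gives $\ell(t)\ge-\|e\|_t\,p(t)$. Therefore $|D_v(e)_i(t)|\le\|e\|_t\,p_i(t)$. As an infimum of continuous functions, $D_v(e)_i$ is Borel measurable.

Since $\mathcal L_v(e_1)+\mathcal L_v(e_2)\subset\mathcal L_v(e_1+e_2)$, the map $D_v$ is subadditive. Consequently,
$$-D_v(-e)\le D_v(e),\qquad\|D_v(e_1)-D_v(e_2)\|_t\le C\|e_1-e_2\|_t.\tag{5}$$

Let $H=\sum_i\mu_i\nabla^2g_i(z)$. For $r\in C([0,T];\mathbb R^N)$ put
$$\Theta_v(r)(t)=\int_0^t\Big(\dot J^\top\ell-H\,(r-J^\top\ell)\Big)ds,\qquad\text{where }\ell=D_v(-Jr).$$
By (3) and (5),
$$\|\Theta_v(r_1)-\Theta_v(r_2)\|_t\le C\int_0^t|\dot v(s)|\,\|r_1-r_2\|_s\,ds.$$
Picard iteration shows that $r=a+\Theta_v(r)$ has a unique continuous solution for every continuous $a$. By Gronwall's lemma, the solutions for two data $a_1,a_2$ satisfy
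$$\|r_1-r_2\|_T\le C\|a_1-a_2\|_T.\tag{6}$$
We define
$$\mathcal W'[v;h]:=r-J^\top D_v(-Jr),\qquad\text{where }r=h-h(0)+\Theta_v(r).\tag{7}$$
This definition does not depend on $\mathcal V$ or $p$.

### 2.4 Proof of Theorem 3(a)

Let $v,\tilde v\in\mathcal V$, and write $\Delta z=\tilde z-z$, and so on. Put
$$\rho=\Delta z+J^\top\Delta\lambda,\qquad k=\Delta w-M\Delta\lambda.$$
Differentiating $\rho$ and using the equations for $z$ and $\tilde z$ gives
$$\rho(t)=\Delta v(t)-\Delta v(0)+\int_0^t\Big(\dot J^\top\Delta\lambda-(\tilde J-J)^\top\tilde\mu\Big)ds.\tag{8}$$
Also $k+J\rho=\Delta w+J\Delta z$, so Taylor's formula gives
$$|k+J\rho|\le C|\Delta z|^2.\tag{9}$$
Since $k+M\Delta\lambda=\tilde w-w$, we have
$$(k+M\Delta\lambda)_i\ge0\ \text{ on }\Gamma_i,\qquad(k+M\Delta\lambda)_i\le0\ \text{ on }\tilde\Gamma_i.\tag{10}$$

The first inequality in (10) shows that $\Delta\lambda\in\mathcal L_v(k)$, so $\Delta\lambda(t)\ge-\|k\|_t\,p(t)$. The second, together with Lemma 7, gives $\Delta\lambda(t)\le\|k\|_t\,p(t)$. By (9),
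$$\|\Delta z\|_t+\|\Delta\lambda\|_t\le C\big(\|\rho\|_t+\|\Delta z\|_t^2\big).$$
Shrink $\mathcal V$, keeping $p$, so that the quadratic term can be absorbed. This is possible by (2). Then (8) and (3) yield
$$\|\rho\|_t\le2\|\Delta v\|_t+C\int_0^t\big(|\dot v|+|\dot{\tilde v}|\big)\|\rho\|_s\,ds.$$
Gronwall's lemma gives
$$\|\rho\|_t+\|\Delta z\|_t+\|\Delta\lambda\|_t\le C\|\Delta v\|_t,\tag{11}$$
which proves (a). ∎

### 2.5 Proof of Theorem 3(b)

Take $\mathcal V$ around $v$. We may assume that all $v_n$ lie in $\mathcal V$. We use the following standard fact.

**(W)** Suppose that $a_n\in L^1(0,T)$ are equi-integrable, that $\int_0^ta_n\to\int_0^ta$ for all $t$, and that $b_n\to b$ pointwise and boundedly. Then $\int_0^ta_nb_n\to\int_0^tab$ uniformly in $t$.

Indeed, $a_n\rightharpoonup a$ in $L^1$ by the Dunford–Pettis theorem, $\int|a_n||b_n-b|\to0$ by Egorov's theorem, and the primitives are equicontinuous. By (3) and (11), fact (W) applies to $a_n=\mu_n$ and to $a_n=\dot J_n$.

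**Step 1: compactness.** Take $\tilde v=v_n$ in Section 2.4. Let $\delta_n,\ell_n,r_n,k_n$ denote $\Delta z,\Delta\lambda,\rho,k$ divided by $\varepsilon_n$. These functions are uniformly bounded by (11) and (9).

After division by $\varepsilon_n$, the integrand in (8) is bounded by $C(|\dot v|+|\dot v_n|)$. Hence the $r_n$ are equicontinuous. Pass to any subsequence along which $r_n\to r$ uniformly. By (9), $k_n\to e:=-Jr$ uniformly.

**Step 2: the multipliers.** We claim that, pointwise on $[0,T]$,
$$\ell_n\to D_v(e)\qquad\text{and}\qquad D_{v_n}(e)\to D_v(e).\tag{12}$$
Fix $\ell\in\mathcal L_v(e)$. Uniformly on $\Gamma_{n,i}$, we have
$$(e+M\ell_n)_i\le o(1),\qquad(e+M\ell)_i\ge-o(1).\tag{13}$$
The first inequality follows from (10). The second follows from continuity, because every accumulation point of a sequence $t_n\in\Gamma_{n,i}$ lies in $\Gamma_i$. Both remain true with $M_n$ in place of $M$, since $M_n\to M$ uniformly.

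For large $n$, the function $\lambda/\varepsilon_n+\ell$ is nondecreasing. Hence Lemma 7 applies to
$$d=\ell_n-\ell=\lambda_n/\varepsilon_n-(\lambda/\varepsilon_n+\ell),$$
with $\gamma=o(1)$ by (13). Thus $\limsup\ell_n\le\ell$, and taking the infimum over $\ell$ gives $\limsup\ell_n\le D_v(e)$. On the other hand, $\ell_n\in\mathcal L_v(k_n)$ by (10). So $\ell_n\ge D_v(k_n)$, and $D_v(k_n)\to D_v(e)$ by (5). This proves the first limit in (12).

For the second limit, observe that for suitable positive numbers $\gamma_n\to0$ and large $n$,
$$-\ell_n+\gamma_np\in\mathcal L_{v_n}(-e),\qquad2\ell-\ell_n+\gamma_np\in\mathcal L_{v_n}(e).$$
The conditions at $t=0$ are clear. The monotonicity conditions hold with $c=1/\varepsilon_n$, because $-\ell_n+\lambda_n/\varepsilon_n=\lambda/\varepsilon_n$. The conditions on $\Gamma_{n,i}$ follow from (13), Lemma 6 and the identity
$$e+M_n(2\ell-\ell_n)=2(e+M_n\ell)-(e+M_n\ell_n).$$
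Using (5), we obtain
$$\ell_n-\gamma_np\le-D_{v_n}(-e)\le D_{v_n}(e)\le2\ell-\ell_n+\gamma_np.$$
Let $n\to\infty$ and then take the infimum over $\ell$. This proves (12).

**Step 3: the derivative.** By (12),
$$\delta_n=r_n-J^\top\ell_n\to\delta:=r-J^\top D_v(-Jr)$$
pointwise and boundedly. Hence $(\nabla g_i(z_n)-\nabla g_i(z))/\varepsilon_n\to\nabla^2g_i(z)\delta$ pointwise and boundedly. Divide (8) by $\varepsilon_n$ and use (W). We get $r=h-h(0)+\Theta_v(r)$.

This equation determines $r$. So the whole sequence $r_n$ converges, (12) holds for the whole sequence, and $\delta_n\to\mathcal W'[v;h]$ pointwise.

**Step 4: semismoothness.** By (5) and (12), $D_{v_n}(-J_nr)\to D_v(-Jr)$ pointwise and boundedly. By (W), $\Theta_{v_n}(r)\to\Theta_v(r)$ uniformly. Let $\hat r_n$ solve $\hat r_n=h-h(0)+\Theta_{v_n}(\hat r_n)$. The function $r$ solves the same equation up to an error that tends to zero uniformly, so $\hat r_n\to r$ uniformly by (6). Using (5) once more,
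$$\mathcal W'[v_n;h]=\hat r_n-J_n^\top D_{v_n}(-J_n\hat r_n)\to\mathcal W'[v;h]$$
pointwise. ∎

## 3. From the nonlinearity to the solution operator

In this section $\mathcal U=L^q(0,T;X)$, with $X$ separable and reflexive. The space $Y$ is any reflexive Banach space, $y^0\in Y$, and $K:\mathcal U\to Y$ is any bounded linear operator. Let $|\cdot|_t$, $0\le t\le T$, be continuous seminorms on $Y$, nondecreasing in $t$. Consider the following conditions.

**(H1)** $|K\varphi|_t\le C\|\varphi\|_{L^q(0,t;X)}$ for all $t$, and $|\xi_n|_T\to0$ whenever $\xi_n\rightharpoonup0$ in $Y$.

**(H2)** $F:Y\to\mathcal U$ is directionally differentiable. Every point of $Y$ has an open neighbourhood on which, for some constant $\Lambda$,
$$\|F(y_1)(t)-F(y_2)(t)\|_X\le\Lambda|y_1-y_2|_t\quad\text{for a.e. }t.\tag{14}$$

**(H3)** $F'(y+\varepsilon_n\xi_n;\xi)\to F'(y;\xi)$ in $\mathcal U$ for all $y$, whenever $\varepsilon_n\downarrow0$ and $\xi_n\rightharpoonup\xi$ in $Y$.

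**Proposition 8.** *Assume (H1) and (H2). Let $G:\mathcal U\to Y$ be continuous and satisfy $G(u)=y^0+K(u+F(G(u)))$. Then $G$ is locally Lipschitz and Bouligand differentiable, and $G'(u;h)$ is the unique solution of*
$$\zeta=K\big(h+F'(G(u);\zeta)\big).\tag{15}$$
*The first assertion of Theorem 1(b) holds for $G$. Under (H3), the hypersurface assertion of Theorem 1(b) and the conclusions of Theorem 1(c) hold as well.*

*Proof.* **Step 1: a comparison estimate.** Let $\Psi$ be a map satisfying (14) on a set containing $y_1$ and $y_2$, and suppose that $y_j=a_j+K\Psi(y_j)$ for $j=1,2$. Then $\varphi=\Psi(y_1)-\Psi(y_2)$ satisfies
$$\|\varphi(t)\|_X\le\Lambda|a_1-a_2|_T+C\Lambda\|\varphi\|_{L^q(0,t;X)}.$$
Raise this to the power $q$, integrate, and apply Gronwall's lemma. We obtain
$$\|\Psi(y_1)-\Psi(y_2)\|_{\mathcal U}\le C|a_1-a_2|_T,\qquad\|y_1-y_2\|_Y\le C\|a_1-a_2\|_Y.\tag{16}$$
The constants depend on $\Psi$ only through $\Lambda$. If $\Psi$ satisfies (14) on all of $Y$, then a sufficiently high iterate of $\varphi\mapsto\Psi(a+K\varphi)$ is a contraction on $\mathcal U$. In that case $y=a+K\Psi(y)$ has a unique solution for every $a\in Y$.

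Put $R=G-K$ and $[h]=|Kh|_T$. By (16) and continuity of $G$, for $u_1,u_2$ near any given point,
$$\|R(u_1)-R(u_2)\|_Y\le C[u_1-u_2].\tag{17}$$
In particular, $G$ is locally Lipschitz. By (H1), weak convergence in $\mathcal U$ implies convergence in the seminorm $[\cdot]$. Since $\mathcal U$ is reflexive, its bounded sets are totally bounded for $[\cdot]$.

**Step 2: Bouligand differentiability.** Let $y=G(u)$. Passing to the limit in difference quotients shows that $F'(y';\cdot)$ satisfies (14) on all of $Y$, with one constant for all $y'$ near $y$. So (15) has a unique solution $\zeta$. Moreover,
$$y+\varepsilon\zeta=y^0+K(u+\varepsilon h)+KF(y+\varepsilon\zeta)+o(\varepsilon)\quad\text{in }Y.$$
By (16), $G(u+\varepsilon h)=y+\varepsilon\zeta+o(\varepsilon)$. Thus $G'(u;h)=\zeta$. From (17) we get, for $u'$ near $u$,
$$\|R'(u';h_1)-R'(u';h_2)\|_Y\le C[h_1-h_2].\tag{18}$$

Given $\eta>0$, choose a finite $\eta$-net $\{h_j\}$ of the unit ball of $\mathcal U$ for $[\cdot]$. By (17) and (18), for small $\varepsilon>0$,
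$$\sup_{\|h\|\le1}\Big\|\frac{R(u+\varepsilon h)-R(u)}\varepsilon-R'(u;h)\Big\|\le2C\eta+\max_j\Big\|\frac{R(u+\varepsilon h_j)-R(u)}\varepsilon-R'(u;h_j)\Big\|.$$
The last term tends to zero as $\varepsilon\downarrow0$. Hence $R$, and therefore $G$, is Bouligand differentiable.

**Step 3: generic strict differentiability.** Put $\Phi(a)=G(u_0+Ba)$, and let $\{h_j\}$ now be a countable dense subset of the unit sphere of $U$. Call $a$ *regular* if every map $\Phi'(\cdot;h_j)$ is continuous at $a$. Each of these maps is a pointwise limit of continuous difference quotients. By Baire's theorem, the non-regular points form a meagre set.

Let $a$ be regular. We have
$$\Phi'(a';h)-\Phi'(a;h)=R'(u_0+Ba';Bh)-R'(u_0+Ba;Bh).$$
Using (18) and finite nets chosen among the $Bh_j$, we see that this tends to zero as $a'\to a$, uniformly for $\|h\|=1$. The mean value inequality for right derivatives then gives
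$$\Phi(a'')-\Phi(a')-\Phi'(a;a''-a')=o(\|a''-a'\|)\qquad\text{as }a',a''\to a.$$
Taking $a'=a+\varepsilon k$ and $a''=a+\varepsilon(h+k)$ shows that $\Phi'(a;h+k)=\Phi'(a;h)+\Phi'(a;k)$. So $\Phi'(a;\cdot)$ is additive and Lipschitz, hence bounded and linear. Thus $\Phi$ is strictly Fréchet differentiable at every regular point.

From now on assume (H3).

**Step 4: semismoothness.** Let $\varepsilon_n\downarrow0$, $h_n\rightharpoonup h$ in $\mathcal U$, and $u_n=u+\varepsilon_nh_n$. Put $\zeta=G'(u;h)$. By (17),
$$\frac{G(u_n)-G(u)}{\varepsilon_n}=Kh_n+\frac{R(u+\varepsilon_nh)-R(u)}{\varepsilon_n}+O([h_n-h])\rightharpoonup\zeta.$$
By (H3), $\zeta=Kh+KF'(G(u_n);\zeta)+o(1)$ in $Y$. Compare this with equation (15) for $G'(u_n;h)$, using (16). We obtain
$$G'(u_n;h)\to G'(u;h).\tag{19}$$
In particular, $\Phi$ is directionally semismooth.

**Step 5: hypersurfaces.** Fix $h=h_j$ from Step 3 and $k\in\mathbb N$. Let $\Sigma$ be the set of points at which the oscillation of $\Phi'(\cdot;h)$ is at least $1/k$. The non-regular set is a countable union of such sets, so it suffices to cover $\Sigma$.

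By Step 4, for every $a\in\Sigma$ there is $l\in\mathbb N$ such that $\|\Phi'(a';h)-\Phi'(a;h)\|\le1/(3k)$ for all $a'$ in the open set
$$\mathcal C(a,l)=\{a+sh':0<s<1/l,\ \|h'-h\|<1/l\}.$$
It follows that $\mathcal C(a,l)\cap\Sigma=\emptyset$. By separability, $\Sigma$ splits into countably many pieces $P$, each having a common value of $l$ and diameter less than $1/l$.

Choose $\phi\in U^*$ with $\|\phi\|=\phi(h)=1$. For $a,a'\in P$, write $a'-a=sh+b$ with $b\in\ker\phi$. Exchanging the points if necessary, assume $s\ge0$; also $s<1/l$. If $s>0$, then $a'=a+s(h+b/s)$ does not lie in $\mathcal C(a,l)$, so $\|b\|/s\ge1/l$. In every case $|s|\le l\|b\|$.

Thus $P$ is the graph of an $l$-Lipschitz real function on a subset of $\ker\phi$. Extending this function to a Lipschitz function on $\ker\phi$ gives a Lipschitz hypersurface containing $P$.

**Step 6: the Newton derivative.** By (18), the convergence (19) implies $G'(u_n;h_n)-G'(u;h_n)\to0$. Every sequence of unit vectors in $\mathcal U$ has a weakly convergent subsequence. Hence $G'(u+h;h)-G'(u;h)=o(\|h\|)$. Together with Step 2, this shows that for each $\eta>0$ there is $\varrho>0$ such that
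$$\|G(u')-G(u)-G'(u';u'-u)\|\le\eta\|u'-u\|\qquad\text{if }\|u'-u\|<\varrho.\tag{20}$$

By Step 3 with $U=\mathcal U$, the points of Fréchet differentiability are dense. The derivatives there are locally bounded, $\mathcal U$ is separable, and $Y$ is reflexive. A diagonal argument shows that $\partial G$ is nonempty-valued, and it is locally bounded.

Let $\|h\|<\varrho$ and $L\in\partial G(u+h)$, with defining sequence $u_k\to u+h$. Then $G'(u_k)(u_k-u)\rightharpoonup Lh$. Apply (20) with $u'=u_k$ and use weak lower semicontinuity of the norm. This gives $\|G(u+h)-G(u)-Lh\|\le\eta\|h\|$. ∎

## 4. Proofs of Theorems 1 and 4

### Proof of Theorem 1

Put $F(y)=f(y,\mathcal W[Sy])$ and $|y|_t=\max_{s\le t}\|y(s)\|_E$. On $[0,t]$ we have $K\varphi=K(\mathbf 1_{(0,t)}\varphi)$. So (A1) gives
$$|K\varphi|_t+\int_0^t\Big\|\frac{d}{ds}K\varphi\Big\|_Xds\le C\|\varphi\|_{L^q(0,t;X)}.\tag{21}$$
Together with the compact embedding, this proves (H1).

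**Well-posedness.** The functions in a bounded subset of $Y$ take their values in one compact subset of $E$. A locally Lipschitz map is Lipschitz on compact sets. By (2) and (21), for $\varphi_1,\varphi_2$ in a bounded subset of $\mathcal U$ we therefore have
$$\|F(K\varphi_1)(t)-F(K\varphi_2)(t)\|_X\le C\|\varphi_1-\varphi_2\|_{L^q(0,t;X)}.\tag{22}$$

With $y=K\varphi$, equation (1) reads $\varphi=u+F(K\varphi)$. The map $F\circ K$ is continuous by (22). It is also compact. Indeed, for $\varphi$ in a bounded set, the functions $K\varphi$ are relatively compact in $C([0,T];E)$. The functions $\mathcal W[SK\varphi]$ are bounded in $W^{1,q}$, hence relatively compact in $C([0,T];\mathbb R^N)$.

If $\varphi=\sigma(u+F(K\varphi))$ with $\sigma\in[0,1]$, then
$$\|\varphi(t)\|_X\le\|u(t)\|_X+C\big(1+\|\varphi\|_{L^q(0,t;X)}\big).$$
Gronwall's lemma gives $\|\varphi\|_{\mathcal U}\le C(1+\|u\|_{\mathcal U})$. Schaefer's fixed point theorem now yields a solution, and every solution satisfies the stated bound. Estimate (22) and Gronwall's lemma give uniqueness and Lipschitz continuity on bounded sets. The inverse $G^{-1}(y)=K^{-1}y-F(y)$ is defined on all of $Y$ and is Lipschitz on bounded sets by (22).

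**Differentiability.** Let $Z$ be non-obtuse. The map $y\mapsto Sy$ is bounded from $Y$ to $W^{1,1}$, and $\|Sy\|_t\le C|y|_t$. So Theorem 3(a) gives (14). Theorem 3(b), the chain rule at each fixed time, and dominated convergence show that $F$ is directionally differentiable, with
$$F'(y;\xi)=f'\big((y,\mathcal W[Sy]);(\xi,\mathcal W'[Sy;S\xi])\big).$$
Thus (H2) holds.

Suppose that $f$ is directionally semismooth, and let $y_n=y+\varepsilon_n\xi_n$ with $\xi_n\rightharpoonup\xi$ in $Y$. Then $Sy_n\to Sy$ in $W^{1,1}$ and $\xi_n\to\xi$ in $C([0,T];E)$. Fix $t$, and put
$$x_n=(y_n(t),\mathcal W[Sy_n](t)),\qquad x=(y(t),\mathcal W[Sy](t)),$$
$$d_n=(\xi(t),\mathcal W'[Sy_n;S\xi](t)),\qquad d=(\xi(t),\mathcal W'[Sy;S\xi](t)).$$
By Theorem 3(b), $(x_n-x)/\varepsilon_n\to d$ and $d_n\to d$. Local Lipschitz continuity and directional semismoothness of $f$ give $f'(x_n;d_n)\to f'(x;d)$. By (14), the functions $F'(y_n;\xi)$ are essentially bounded, uniformly for large $n$. So (H3) follows by dominated convergence.

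Proposition 8 now gives (a), (b) and (c). ∎

### Proof of Theorem 4

Take $q=2$, $X=L^2(\Omega)$, $Y=H^1(0,T;X)\cap L^2(0,T;\operatorname{dom}A)$ and $y^0(t)=e^{-tA}y_0$. Let $K$ be given by the formula in (A1). Since $A$ is self-adjoint and nonnegative with form domain $V$, we have $y^0\in Y$, the operator $K:\mathcal U\to Y$ is bounded, and $Y\hookrightarrow C([0,T];V)$.

Identify $H^1(0,T;L^2(\Omega))$ with $L^2(\Omega;H^1(0,T))$, and put
$$|y|_t=\Big\|\max_{s\le t}|y(\cdot,s)|\Big\|_{L^2(\Omega)},\qquad F(y)(x,t)=\mathcal H[y(x,\cdot)](t).$$
We have
$$|K\varphi|_t\le\sqrt T\,\|\partial_tK\varphi\|_{L^2(0,t;X)}\le C\|\varphi\|_{L^2(0,t;X)},\qquad|y|_T^2\le C\|y\|_{L^2(0,T;X)}\|y\|_{H^1(0,T;X)}.$$
By Rellich's theorem, $Y$ embeds compactly in $L^2(0,T;X)$. This proves (H1).

The scalar stop satisfies $\|\mathcal W[v_1]-\mathcal W[v_2]\|_t\le2\|v_1-v_2\|_t$ (see [1, Section 2.4]). Hence (14) holds on all of $Y$. By Step 1 of the proof of Proposition 8, the solution operator exists and is Lipschitz. Theorem 3(b), applied for almost every $x$, and dominated convergence give (H2). The majorant is $3\max_t|\xi(x,t)|\in L^2(\Omega)$.

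Finally, let $\xi_n\rightharpoonup\xi$ in $Y$ and $\varepsilon_n\downarrow0$. Every subsequence has a further subsequence such that, for almost every $x$, we have $\xi_n(x,\cdot)\to\xi(x,\cdot)$ uniformly and $\varepsilon_n\xi_n(x,\cdot)\to0$ in $H^1(0,T)$. The second limit in Theorem 3(b) and the same majorant give (H3). Proposition 8 completes the proof. ∎

## 5. Sharpness: proof of Theorem 2

Since $\operatorname{dom}A$ is dense and $S$ is onto, $S$ has a linear right inverse $Q:\mathbb R^N\to\operatorname{dom}A$. For every Lipschitz $v$ with $v(0)=0$, we have $Qv\in Y$. Since $G^{-1}$ is locally Lipschitz,
$$G'(u;\cdot)\text{ is injective whenever $G$ is directionally differentiable at }u.\tag{23}$$

### Proof of (a)

For polyhedra, non-differentiability of the stop is due to [6]. We give a direct construction that allows curved faces and a fixed initial value.

**Geometry.** After relabelling, there is $x^*\in Z$ with $1,2\in I(x^*)$ and $\nabla g_1(x^*)\cdot\nabla g_2(x^*)>0$. Using the active constraints as local coordinates, we move $x^*$ slightly so that $I(x^*)=\{1,2\}$. Near $x^*$, put $\nu_i=\nabla g_i/|\nabla g_i|$ and $P_i=\mathrm{Id}-\nu_i\nu_i^\top$.

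In suitable orthonormal coordinates on the plane spanned by the two normals,
$$\nu_1(x^*)=(0,1),\qquad\nu_2(x^*)=(\sin\theta,\cos\theta),\qquad0<\theta<\pi/2.$$
In this plane put $\tau_1=(1,0)$ and $\tau_2=(\cos\theta,-\sin\theta)$. Choose distinct $\phi_0,\phi_1\in(0,\pi/2-\theta)$, and let $b_j=(\cos\phi_j,\sin\phi_j)$. At $x^*$ we have
$$P_1b_j=\cos\phi_j\,\tau_1,\qquad P_2b_j=\cos(\theta+\phi_j)\,\tau_2.$$
Hence, for small $\eta\in(0,T/2)$, on the ball of radius $3\eta$ about $x^*$ all other constraints are inactive and
$$b_j\cdot\nu_1>0,\qquad b_j\cdot\nu_2>0,\qquad P_1b_j\cdot\nu_2>0,\qquad P_2b_j\cdot\nu_1<0.$$

Suppose that $\dot v$ takes nonnegative multiples of $b_0$ and $b_1$ as values. Within this ball, a stop trajectory on the face $g_1=0$ follows $\dot z=P_1(z)\dot v$ until it reaches the face $g_2=0$. It then follows $\dot z=P_2(z)\dot v$. Indeed, by the four inequalities this curve stays in $Z$ and satisfies the defining inclusion.

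**The input.** Put $t_0=T/2$. Let $\gamma$ solve $\dot\gamma=P_1(\gamma)b_0$ on $[t_0-\eta,t_0]$ with $\gamma(t_0)=x^*$. It lies in $Z\cap\{g_1=0\}$. Put $s_n=\eta/n!$ for $n\ge1$. Define a Lipschitz input $v$ as follows:

* $v$ is affine on $[0,t_0-\eta]$, with $v(0)=0$ and $v(t_0-\eta)=\gamma(t_0-\eta)-z_0$;
* $\dot v=b_0$ on $(t_0-\eta,t_0)$;
* $\dot v=b_{n\bmod2}$ on $(t_0+s_{n+1},t_0+s_n)$;
* $\dot v=0$ after $t_0+\eta$.

By convexity of $Z$, the output $z=\mathcal W[v]$ equals $z_0+v$ on the first interval. It equals $\gamma$ on the second, so $z(t_0)=x^*$.

Let $h(0)=0$ and $\dot h=-\eta^{-1}b_0\mathbf 1_{(t_0-\eta,t_0)}$. Put $\varepsilon_n=\sqrt{s_ns_{n+1}}$ and $z_n=\mathcal W[v+\varepsilon_nh]$. Then
$$z_n(t_0)=\gamma(t_0-\varepsilon_n)=x^*-\varepsilon_n\cos\phi_0\,\tau_1+o(\varepsilon_n).$$

**Two different limits.** Let $n\to\infty$ with $n\equiv j\pmod2$. Along the first face, $g_2(z_n)$ increases at a rate bounded below. So $z_n$ reaches the second face at a time $t_0+\sigma_n$ with $\sigma_n=O(\varepsilon_n)$.

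Since $s_{n+1}/\varepsilon_n\to0$ and $s_n/\varepsilon_n\to\infty$, we have $\dot v=b_j$ on $[t_0,t_0+\sigma_n]$ outside a set of measure $o(\varepsilon_n)$. Therefore
$$z_n(t_0+\sigma_n)=x^*+(\sigma_n\cos\phi_j-\varepsilon_n\cos\phi_0)\tau_1+o(\varepsilon_n),$$
$$z(t_0+\sigma_n)=x^*+\sigma_n\cos(\theta+\phi_j)\tau_2+o(\varepsilon_n).$$
The condition $g_2(z_n(t_0+\sigma_n))=0$ forces $\sigma_n/\varepsilon_n\to\cos\phi_0/\cos\phi_j$. Thus
$$\frac{(z_n-z)(t_0+\sigma_n)}{\varepsilon_n}\to-c_j\tau_2,\qquad c_j=\cos\phi_0\,(\cos\theta-\sin\theta\tan\phi_j),$$
and $c_0\ne c_1$.

After time $t_0+\sigma_n$, both curves solve $\dot z=P_2(z)\dot v$, where $P_2$ is $C^1$. Let $\Psi(t)$ be the invertible fundamental matrix of the linearization along $z$, with $\Psi(t_0)=\mathrm{Id}$. Then $(z_n-z)(t)/\varepsilon_n\to-c_j\Psi(t)\tau_2$ for $t>t_0$. On $[0,t_0]$ the quotients also converge, because $z_n=z$ up to time $t_0-\eta$ and $z_n(t)=\gamma(t-\varepsilon_n(t-t_0+\eta)/\eta)$ on $[t_0-\eta,t_0]$.

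So along even and odd $n$, the quotients $(z_n-z)/\varepsilon_n$ converge pointwise to functions $\delta^0$ and $\delta^1$ that differ on all of $(t_0,T]$. The quotients are bounded by (2).

**Transfer to $G$.** Put $y=Qv$, $\xi=Qh$, $u=G^{-1}(y)$ and $u_n=G^{-1}(y+\varepsilon_n\xi)$. By dominated convergence, along $n\equiv j\pmod 2$,
$$\frac{u_n-u}{\varepsilon_n}\to k^j:=K^{-1}\xi-f'\big((y,z);(\xi,\delta^j)\big)\quad\text{in }\mathcal U.$$
The hypothesis on $f$ gives $\|k^0(t)-k^1(t)\|_X\ge c|\delta^0(t)-\delta^1(t)|$, so $k^0\ne k^1$. If $G$ were directionally differentiable at $u$, local Lipschitz continuity would give $G'(u;k^0)=\xi=G'(u;k^1)$. This contradicts (23). ∎

### Proof of (b)

Let $O$ be the open set of all $y\in Y$ with $z_0+Sy>z_-$ on $[0,T]$ and $z_0+Sy<z_+$ on $[T/2,T]$. Put
$$\psi(y)=z_0+\max_tSy(t)-z_+.$$
The function $\psi$ has zeros in $O$. One is $Qv$, where $v$ is a tent function of height $z_+-z_0$ supported in $[0,T/2]$.

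Let $y\in O$ be any zero of $\psi$, and put $v=Sy$ and $u=G^{-1}(y)$. For small $|\varepsilon|$ the lower constraint stays inactive, so
$$\mathcal W[(1+\varepsilon)v](t)=z_0+(1+\varepsilon)v(t)-\max_{s\le t}\big(z_0+(1+\varepsilon)v(s)-z_+\big)^+.$$
For $t\ge T/2$, the last term equals $\max(\varepsilon,0)(z_+-z_0)$. Hence the limits $\delta^\pm$ of $(\mathcal W[(1+\varepsilon)v]-\mathcal W[v])/\varepsilon$ as $\varepsilon\to0\pm$ differ on $[T/2,T]$.

As in part (a), the quotients $(G^{-1}((1+\varepsilon)y)-u)/\varepsilon$ then have distinct limits $k^\pm$ in $\mathcal U$. A Gâteaux derivative of $G$ at $u$ would satisfy $G'(u)k^+=y=G'(u)k^-$, contradicting (23). So $G$ is not Gâteaux differentiable at any zero of $\psi\circ G$ in $G^{-1}(O)$.

Finally, $\psi((1+\varepsilon)y)=\varepsilon(z_+-z_0)$. Thus the continuous function $\psi\circ G$ takes both signs in every ball about $u$. Its zero set therefore disconnects any such ball contained in $G^{-1}(O)$. ∎

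## References

1. C. Münch, *Global existence and Hadamard differentiability of hysteresis-reaction-diffusion systems*, arXiv:1612.04182.
2. C. Münch, *Optimal control of reaction-diffusion systems with hysteresis*, arXiv:1705.11031.
3. M. Brokate, P. Krejčí, *Weak differentiability of scalar hysteresis operators*, Discrete Contin. Dyn. Syst. 35 (2015).
4. M. Brokate, *Newton and Bouligand derivatives of the scalar play and stop operator*, arXiv:1607.07344.
5. M. Brokate, K. Fellner, M. Lang-Batsching, *Weak differentiability of the control-to-state mapping in a parabolic equation with hysteresis*, arXiv:1905.01863.
6. M. Brokate, C. Christof, *Directional differentiability for solution operators of sweeping processes with convex polyhedral admissible sets*, ESAIM Control Optim. Calc. Var. 32 (2026), article 40; arXiv:2503.17740.
7. A. Mandelbaum, K. Ramanan, *Directional derivatives of oblique reflection maps*, Math. Oper. Res. 35 (2010).
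8. D. Lipshutz, K. Ramanan, *On directional derivatives of Skorokhod maps in convex polyhedral domains*, Ann. Appl. Probab. 28 (2018), 688–750.
9. K. Burdzy, *Differentiability of stochastic flow of reflected Brownian motions*, Electron. J. Probab. 14 (2009).
10. S. Andres, *Pathwise differentiability for SDEs in a smooth domain with reflection*, Electron. J. Probab. 16 (2011).
11. P. Krejčí, *Hysteresis, Convexity and Dissipation in Hyperbolic Equations*, Gakkōtosho, Tokyo, 1996.
12. R. Mifflin, *Semismooth and semiconvex functions in constrained optimization*, SIAM J. Control Optim. 15 (1977).
13. J. M. Harrison, M. I. Reiman, *Reflected Brownian motion on an orthant*, Ann. Probab. 9 (1981).
14. C. Christof, *Sensitivity analysis and optimal control of obstacle-type evolution variational inequalities*, SIAM J. Control Optim. 57 (2019).
15. L. Zajíček, *On the points of multiplicity of monotone operators*, Comment. Math. Univ. Carolin. 19 (1978).
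16. H. Gfrerer, J. V. Outrata, *On the role of semismoothness in nonsmooth numerical analysis: Theory*, arXiv:2405.14637.
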